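\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\down}{{\downarrow}}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}\xspace}
\newcommand{\vws}{\ensuremath{\mathsf{VWS}}\xspace}
\newcommand{\axiom}{\raisebox{.5mm}{$\bigtriangledown$}\xspace}
\newcommand{\EM}{\textup{\small EMPTY}\xspace}
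\newcommand{\NE}{\textup{\small NONEMPTY}\xspace}

\begin{document}

\title{A short proof that Telg\'arsky's conjecture may fail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A44, 03E05, 03E35}
\keywords{Banach-Mazur game, $k$-tactics, posets, square principles}

\begin{abstract}
Brian, Dow, Milovich, and Yengulalp showed that under $\mathsf{GCH}+\square$, a winning strategy for {\scriptsize NONEMPTY} in the Banach-Mazur game on a $T_3$ space can always be replaced by a winning $2$-tactic. We give a short, self-contained proof of the full form of their theorem, including its combinatorial core, the principle $\bigtriangledown$.

The original proof builds higher Davies trees of elementary submodels. The proof given here splits a poset into pieces of constant density, and then shrinks the members of a dense set one at a time.
\end{abstract}

\maketitle

\section{Introduction}

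How much of the past must a player remember in order to win the Banach-Mazur game? A strategy that consults only the opponent's last $k$ moves is called a \emph{$k$-tactic}. Debs \cite{Debs} found a space on which \NE can win with a $2$-tactic but not with a $1$-tactic, and Telg\'arsky \cite[page 236]{Telgarsky} conjectured that $(k+1)$-tactics can be separated from $k$-tactics in this way for every $k$. Brian, Dow, Milovich, and Yengulalp \cite{BDMY} proved that, for $T_3$ spaces, the conjecture is consistently false. The purpose of this paper is to give a simpler proof of their result.

\begin{maintheorem}[Brian, Dow, Milovich, and Yengulalp]
Suppose $\gch+\square$ holds, and let $X$ be a $T_3$ space. If \NE can win the Banach-Mazur game on $X$ with some strategy, then she can win it with a $2$-tactic.
\end{maintheorem}

We prove the full version, \cite[Theorem 3.22]{BDMY}, as Theorem~\ref{thm:main} below.\footnote{Numbered references to \cite{BDMY} are to the arXiv version.} It applies to all quasi-regular spaces, it allows a very weak square principle \vws in place of $\square$, and it has the following additional conclusion:
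\begin{itemize}
\item[\axiom:] If $\PP$ is a separative $\kappa$-cc poset, then there is a dense $\DD \sub \PP$ such that each $p \in \PP$ extends fewer than $\kappa$ members of $\DD$.
\end{itemize}

A coding argument of Galvin leads quickly from \axiom to $2$-tactics, so the difficulty lies in proving \axiom. In \cite{BDMY}, the set $\DD$ is read off from a well-ordering of $\PP$ whose initial segments are controlled by fewer than $\kappa$ elementary submodels, each closed under sequences of length less than $\kappa$. The well-ordering comes from a higher analogue of the sage Davies trees of \cite{Soukups}. These are obtained from long approximation sequences and cardinal normal forms, by an induction on all ordinals that divides into several cases. We know of no other proof. In later work, Brian, Dow, and Shelah \cite{BDS} showed, relative to a huge cardinal, that \gch alone does not imply \axiom, and Soyarslan and \"Onal \cite{SO1,SO2} extended Galvin's coding theorem.

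Our simplification comes from first passing to a part of $\PP$ in which the density has the same value $\lambda$ below every condition. There, given any set $L$ of fewer than $\lambda$ conditions, we can shrink any condition so that it has no extension in $L$. This takes one step and requires no information about the structure of $L$. So we list a dense set in order type $\lambda$, and shrink each member to avoid chosen lower bounds for small sets of earlier members. The chain condition then gives \axiom. Under \gch there are few enough small sets to handle them all, unless $\lambda \leq \kappa$, which is an easy case, or $\lambda = \mu^+$ with $\cf(\mu) < \kappa$. In the latter case one square sequence tells us which small sets to handle. No elementary submodels are needed, and there is no induction on the size of $\PP$.

Several ingredients are borrowed, and we reprove each of them. The coding is Galvin's, building on an idea of Debs. The antichain argument that ends the proof of Theorem~\ref{thm:sparse} is that of \cite[Lemma 3.2]{BDMY}, and the case $\lambda \leq \kappa$ is the usual left-separation argument, as in \cite[Remark 2.9]{BDMY}. Recursive constructions of $\pi$-bases in a similar spirit go back to Shapirovskii (see \cite{Gorelic}). Lemma~\ref{lem:guess} uses the standard technique of approachability \cite{Shelah,FM}; a related use of $\square$, to build sparse cofinal families of countable sets, appears in \cite{KMS}.

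Section~\ref{sec:BM} reduces the Main Theorem to a statement about posets, and Section~\ref{sec:sparse} proves that statement.

\section{The Banach-Mazur game}\label{sec:BM}

In the game $\BM(X)$ on a nonempty space $X$, two players build a chain $U_0 \supseteq V_0 \supseteq U_1 \supseteq V_1 \supseteq \cdots$ of nonempty open sets. In round $n$, \EM chooses $U_n$ and \NE answers with $V_n$. She wins if $\bigcap_n U_n \neq \emptyset$. A \emph{strategy} for her determines $V_n$ from the earlier moves, and it is \emph{winning} if she wins every play in which she follows it. A \emph{$2$-tactic} is a strategy of the form $V_0 = \tau(U_0)$ and $V_n = \tau(U_{n-1},U_n)$ for $n > 0$.

\begin{definition}
A \emph{cellular family} is a family of pairwise disjoint nonempty open sets. For a nonempty open $U \sub X$, let $S(U)$ be the least cardinal that is not the size of a cellular family in $U$. A family $\B$ of nonempty open sets is a \emph{$\pi$-base} if each nonempty open set includes one of them. We call $\B$ \emph{sparse} if each nonempty open $U$ is a subset of fewer than $S(U)$ members of $\B$.
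\end{definition}

The next theorem is stated in \cite{BJS} and proved in \cite[Theorem 2.4]{BDMY}. We need it only for Hausdorff spaces.

\begin{theorem}[Galvin]\label{thm:galvin}
Let $X$ be a Hausdorff space with a sparse $\pi$-base $\B$. If \NE has a winning strategy in $\BM(X)$, then she has a winning $2$-tactic.
\end{theorem}

\begin{proof}
Let $\sigma$ be a winning strategy. Since \NE can recompute her own moves, we regard $\sigma$ as a function of her opponent's moves. We extend it to all nonempty finite sequences of nonempty open sets, keeping $\sigma(W_0,\dots,W_n) \sub W_n$.

Suppose $U$ is a nonempty open set without isolated points. Let $H(U)$ be the set of finite sequences, possibly empty, from $\set{B \in \B}{U \sub B}$. As $X$ is Hausdorff, $U$ contains an infinite cellular family, so $S(U)$ is uncountable. Sparseness now gives $|H(U)| < S(U)$. We may therefore fix pairwise disjoint sets
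$$c(U,h) \in \B \quad \text{with} \quad c(U,h) \sub U \qquad (h \in H(U)).$$

Here is the $2$-tactic. Let $U$ be the latest move of \EM, and let $U'$ be his move before that, if there is one. If $U$ contains an isolated point, \NE plays $\{x\}$ for some such point $x$. Otherwise she computes a sequence $h \in H(U)$ as follows. If $H(U')$ is defined and $U \sub c(U',g)$ for some $g \in H(U')$, then $g$ is unique, and she puts $h = g \cat c(U',g)$. In all other cases $h$ is empty. She then plays $\sigma(h \cat c(U,h))$, which is a subset of $c(U,h)$ and hence of $U$.

Consider a play that follows this tactic. If $U_0$ contains an isolated point, then all later moves equal the singleton $V_0$, and \NE wins. If not, let $h_n$ be the sequence computed in round $n$, and let $W_n = c(U_n,h_n)$. Then $h_0$ is empty, and $h_{n+1} = h_n \cat W_n$ because $U_{n+1} \sub V_n \sub W_n$. Thus
$$W_{n+1} \sub U_{n+1} \sub V_n = \sigma(W_0,\dots,W_n)$$
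for all $n$. So $W_0,V_0,W_1,V_1,\dots$ is a play that follows $\sigma$, and consequently $\bigcap_n U_n \supseteq \bigcap_n W_n \neq \emptyset$.
\end{proof}

\begin{definition}
Let $\PP$ be a poset. We say $q$ \emph{extends} $p$ if $q \leq p$, and we write $p\down$ for the set of extensions of $p$. Two conditions are \emph{incompatible} if they have no common extension, and an \emph{antichain} is a set of pairwise incompatible conditions. $\PP$ is \emph{$\kappa$-cc} if it has no antichain of size $\kappa$. It is \emph{separative} if, whenever $q \not\leq p$, some extension of $q$ is incompatible with $p$.

Let $S(p)$ be the least $\kappa$ such that $p\down$ is $\kappa$-cc. A set $\DD \sub \PP$ is \emph{dense} if each $p \in \PP$ has an extension in $\DD$, and \emph{sparse} if each $p \in \PP$ extends fewer than $S(p)$ members of $\DD$.
\end{definition}

As in \cite{BDMY}, a \emph{quasi-regular} space is a Hausdorff space in which each nonempty open set includes the closure of a nonempty open set. All $T_3$ spaces are quasi-regular.

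\begin{corollary}\label{cor:reduce}
Suppose every separative poset has a sparse dense subset. Then \axiom holds, and \NE has a winning $2$-tactic on every quasi-regular space on which she has a winning strategy.
\end{corollary}

\begin{proof}
In a $\kappa$-cc poset we have $S(p) \leq \kappa$ for all $p$, so \axiom is immediate.

Let $X$ be quasi-regular, and let $\PP$ consist of its nonempty regular open sets, ordered by inclusion. This is a $\pi$-base, since $\overline V \sub U$ implies $\mathrm{int}\,\overline V \sub U$. Hence members of $\PP$ are incompatible exactly when they are disjoint. Also, $\PP$ is separative: if $U,V \in \PP$ and $U \not\sub V$, then $U \setminus \overline V$ is nonempty and open.

A sparse dense subset $\B$ of $\PP$ is again a $\pi$-base. Given a nonempty open $U$, pick $p \in \PP$ with $p \sub U$. Every member of $\B$ that includes $U$ also includes $p$, so there are fewer than $S(p) \leq S(U)$ of them. Thus Theorem~\ref{thm:galvin} applies.
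\end{proof}

\section{Guessing systems, and the consistency of \axiom}\label{sec:sparse}

We first describe the bookkeeping device used in our recursion and show that it yields sparse dense sets. Afterwards we construct it.

\begin{definition}\label{def:guess}
Let $\kappa < \lambda$ be infinite cardinals. A \emph{$\kappa$-guessing system for $\lambda$} is a sequence $\seq{\F_\alpha}{\alpha \in E}$, where $E \sub \lambda$ and $|E| = \lambda$, such that
\begin{enumerate}
\item each $\F_\alpha$ is a family of fewer than $\lambda$ subsets of $E \cap \alpha$;
\item every $Q \sub E$ of order type $\kappa$ has a subset $R$ of size $\kappa$ such that $R \cap \alpha \in \F_\alpha$ for all $\alpha \in R$.
\end{enumerate}
\end{definition}

The example to keep in mind is $E = \lambda$ and $\F_\alpha = [\alpha]^{<\kappa}$, when cardinal arithmetic allows it.

\begin{theorem}\label{thm:sparse}
Suppose there is a $\kappa$-guessing system for $\lambda$ whenever $\kappa$ is regular and uncountable and $\lambda > \kappa$. Then every separative poset $\PP$ has a sparse dense subset.
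\end{theorem}

\begin{proof}
Let $\pi(p)$ be the least size of a dense subset of $p\down$. Call $r \in \PP$ \emph{uniform} if both $S$ and $\pi$ are constant on $r\down$. Neither function increases when a condition is extended, so by minimizing first one and then the other we see that every condition has a uniform extension. Fix a maximal antichain $A$ of $\PP$ consisting of uniform conditions.

It suffices to find a sparse dense subset $\DD_r$ of $r\down$ for each $r \in A$. Indeed, $\DD = \bigcup_{r \in A} \DD_r$ is then dense in $\PP$. It is also sparse, because a condition that extends a member of $\DD_r$ lies in $r\down$ and extends no member of $\DD \setminus \DD_r$.

So fix $r \in A$, and put $\kappa = S(r)$ and $\lambda = \pi(r)$. If $\kappa = 2$, then $r\down = \{r\}$ by separativity, and we take $\DD_r = \{r\}$. Otherwise every $p \leq r$ has two incompatible extensions, so $r\down$ contains an infinite antichain and $\kappa$ is uncountable. Moreover $\kappa$ is regular, as Erd\H{o}s and Tarski \cite{ET} observed. For if $\kappa$ were the sum of $\theta < \kappa$ cardinals $\kappa_i < \kappa$, we could take an antichain of size $\theta$ in $r\down$ and an antichain of size $\kappa_i$ below its $i$th member, obtaining an antichain of size $\kappa$.

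The constancy of $\pi$ gives the fact on which the proof rests:
\begin{itemize}
\item[$(*)$] If $a \leq r$, and $L \sub \PP$ has size less than $\lambda$, then some $d \leq a$ has no extension in $L$.
\end{itemize}
If this failed, $L \cap a\down$ would be dense in $a\down$, although $\pi(a) = \lambda$.

\vspace{2mm}
\noindent\emph{Case 1:} Suppose $\lambda \leq \kappa$.
\vspace{1mm}

Let $\set{a_\alpha}{\alpha < \lambda}$ be a dense subset of $r\down$. By $(*)$, choose $d_\alpha \leq a_\alpha$ with no extension in $\set{a_\beta}{\beta < \alpha}$. Then $\DD_r = \set{d_\alpha}{\alpha < \lambda}$ is dense in $r\down$. Given $p \leq r$, pick $\beta < \lambda$ with $a_\beta \leq p$. If $p \leq d_\alpha$ then $\alpha \leq \beta$, so $p$ extends fewer than $\kappa$ members of $\DD_r$.

\vspace{2mm}
\noindent\emph{Case 2:} Suppose $\lambda > \kappa$.
\vspace{1mm}

Let $\seq{\F_\alpha}{\alpha \in E}$ be a $\kappa$-guessing system for $\lambda$, and let $\set{a_\alpha}{\alpha \in E}$ be a dense subset of $r\down$. We define $d_\alpha \leq a_\alpha$ by recursion on $\alpha \in E$. At stage $\alpha$, for each $s \in \F_\alpha$ such that $\set{d_\beta}{\beta \in s}$ has a lower bound in $r\down$, choose one and call it $p_{\alpha,s}$. This produces fewer than $\lambda$ conditions. By $(*)$, choose $d_\alpha \leq a_\alpha$ so that none of them extends $d_\alpha$.

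The set $\DD_r = \set{d_\alpha}{\alpha \in E}$ is dense in $r\down$. If it is not sparse, there are $p \leq r$ and $Q \sub E$ of order type $\kappa$ with $p \leq d_\alpha$ for all $\alpha \in Q$. Take $R \sub Q$ as in Definition~\ref{def:guess}. For $\alpha \in R$, the set $R \cap \alpha$ belongs to $\F_\alpha$, and $p$ is a lower bound for $\set{d_\beta}{\beta \in R \cap \alpha}$. Hence $p_{\alpha,R \cap \alpha}$ was defined, and it does not extend $d_\alpha$. By separativity it has an extension $q_\alpha$ that is incompatible with $d_\alpha$.

If $\beta < \alpha$ are in $R$, then $q_\alpha \leq d_\beta$, while $q_\beta$ is incompatible with $d_\beta$. So $\set{q_\alpha}{\alpha \in R}$ is an antichain of size $\kappa$ in $r\down$, contrary to $S(r) = \kappa$.
\end{proof}

\subsection*{The construction of guessing systems}

Let $\kappa$ be regular and uncountable, and let $\mu > \kappa$ be a cardinal. Square principles enter only through the following statement.
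\begin{itemize}
\item[$(\dagger)$] There are a club $E \sub \mu^+$ and sets $C_\xi \sub \mu^+$, for $\xi < \mu^+$, such that for each $\delta \in E$ of cofinality $\kappa$, the set $C_\delta$ is a cofinal subset of $\delta$, and every $x \in [C_\delta]^{<\kappa}$ is included in some $C_\xi$ with $\xi < \delta$ and $|C_\xi| < \mu$.
\end{itemize}

The hypothesis \vws of \cite{BDMY} includes the instance $\vws(\mu,\kappa,\kappa)$ of \cite[Definition 3.17]{BDMY}. This instance provides a club $D \sub \mu^+$ and a sequence $\seq{C_\xi}{\xi < \mu^+}$ with the following property. If $\delta \in D$ and $\cf(\delta) \geq \kappa$, then $C_\delta$ is cofinal in $\delta \cap D$ with order type $\cf(\delta)$, and each $x \in [C_\delta]^{<\kappa}$ satisfies $x \sub C_\xi \in [C_\delta]^{<\kappa}$ for some $\xi < \delta$. So $(\dagger)$ holds, with $E$ the set of limit points of $D$.

The hypothesis $\square$ includes Jensen's $\square_\mu$. This provides, for each limit $\delta < \mu^+$, a club $C_\delta \sub \delta$ of order type at most $\mu$, such that $C_\xi = C_\delta \cap \xi$ for each limit point $\xi < \delta$ of $C_\delta$. If $\cf(\delta) = \kappa$, then any $x \in [C_\delta]^{<\kappa}$ lies below such a limit point $\xi$. Then $x \sub C_\xi$, and $|C_\xi| < \mu$ because $C_\xi$ is a proper initial segment of $C_\delta$. So $(\dagger)$ holds again, with $E = \mu^+$ and $C_\xi = \emptyset$ for non-limit $\xi$.

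\begin{lemma}\label{lem:guess}
Assume \gch, and assume either \vws or $\square$. If $\kappa$ is regular and uncountable and $\lambda > \kappa$, then there is a $\kappa$-guessing system for $\lambda$.
\end{lemma}

\begin{proof}
If $\mu^{<\kappa} < \lambda$ for every cardinal $\mu$ with $\kappa \leq \mu < \lambda$, take $E = \lambda$ and $\F_\alpha = [\alpha]^{<\kappa}$. Then (1) holds, and (2) holds with $R = Q$.

Under \gch, for $\mu \geq \kappa$, the cardinal $\mu^{<\kappa}$ equals $\mu$ if $\cf(\mu) \geq \kappa$ and equals $\mu^+$ otherwise. So in the only remaining case, $\lambda = \mu^+$ and $\cf(\mu) < \kappa < \mu$. Take $E$ and $\seq{C_\xi}{\xi < \lambda}$ from $(\dagger)$, and fix an injection $e_\gamma \colon \gamma \to \mu$ for each $\gamma < \lambda$. Whenever $|C_\xi| < \mu$ and $\nu < \mu$, let
$$T(\xi,\nu) = \bigcup_{\gamma \in C_\xi} \set{\beta < \gamma}{e_\gamma(\beta) < \nu}.$$
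This set has size at most $|C_\xi| \cdot |\nu| < \mu$, so by \gch it has at most $\mu$ subsets. For $\alpha \in E$, let $\F_\alpha$ consist of the subsets of $E \cap \alpha$ that are included in some $T(\xi,\nu)$ with $\xi < \alpha$. Then $|\F_\alpha| \leq \mu$, which gives (1).

For (2), let $Q \sub E$ have order type $\kappa$. Then $\delta = \sup Q$ belongs to $E$ and has cofinality $\kappa$. For each $\beta \in Q$, pick $\gamma(\beta) \in C_\delta$ above $\beta$. Since $\kappa$ is regular and $\cf(\mu) < \kappa$, there is a $\nu < \mu$ for which
$$Q' = \set{\beta \in Q}{e_{\gamma(\beta)}(\beta) < \nu}$$
has size $\kappa$. In particular, $Q'$ is cofinal in $\delta$.

If $s \in [Q']^{<\kappa}$, then $(\dagger)$ gives $\xi < \delta$ with $\set{\gamma(\beta)}{\beta \in s} \sub C_\xi$ and $|C_\xi| < \mu$. Thus $s \sub T(\xi,\nu)$. As $s$ is bounded in $\delta$, it follows that $s \in \F_\alpha$ for all sufficiently large $\alpha \in Q'$. We can therefore choose, recursively, an increasing sequence $\seq{\alpha_i}{i < \kappa}$ in $Q'$ with $\set{\alpha_j}{j < i} \in \F_{\alpha_i}$ for every $i$. The set $R = \set{\alpha_i}{i < \kappa}$ is as required.
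\end{proof}

\begin{theorem}\label{thm:main}
Assume \gch, and assume either \vws or $\square$. Then \axiom holds. Furthermore, if $X$ is quasi-regular and \NE has a winning strategy in $\BM(X)$, then she has a winning $2$-tactic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:guess} and Theorem~\ref{thm:sparse}, every separative poset has a sparse dense subset. Now apply Corollary~\ref{cor:reduce}.
\end{proof}

\begin{remark}
For a given uniform condition $r$, the proof uses at most one guessing system, namely for $\kappa = S(r)$ and $\lambda = \pi(r)$. If $|\PP| < \aleph_\omega$ and \gch holds below $|\PP|$, then the first paragraph of the proof of Lemma~\ref{lem:guess} always supplies it. Hence such a separative poset has a sparse dense subset, with no appeal to any square principle. This recovers \cite[Corollary 3.23]{BDMY}.
\end{remark}

\end{document}
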